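\documentclass{amsart}
\usepackage{amsmath,amssymb}
\swapnumbers
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{sphericity}[subsubsection]{Sphericity Theorem}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{corollary}[subsubsection]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsubsection]{Definition}
\newtheorem{remark}[subsubsection]{Remark}
\newcommand{\F}{\mathcal F}
\newcommand{\C}{\mathcal C}
\newcommand{\Sys}{\mathcal S}
\newcommand{\Lo}{\mathcal L}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\Map}{Map}

\begin{document}
\title{Filling Arc Families and Chord Diagrams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a sphericity theorem for arc families. If the marked points of a surface are coloured black and white, then the filling families of arcs from black to white form a poset with the homotopy type of a wedge of spheres of top dimension. It follows that the map from the space of Sullivan chord diagrams of genus $g$ with $n$ boundary components to the classifying space of the mapping class group is $(2g+n-3)$--connected. Cohen and Godin conjectured that this map is an equivalence, and Godin refuted this by a dimension count. Our range is the largest that the dimension allows. As an application, the string topology operations defined by chord diagrams extend in exactly one way, compatible with the unit, to the whole homology of the mapping class groups. The extension is an oriented homotopy invariant, and every homological conformal field theory containing the chord diagram operations agrees with it.
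\end{abstract}
\maketitle

\section*{Introduction}

String topology \cite{CS} attaches operations on the homology of the free loop space $LM$ of a manifold to surfaces with incoming and outgoing boundary. There are two candidates for the space that should parametrize these operations. Geometry supplies the Sullivan chord diagrams, for which an operation is a transverse intersection of loops. Field theory demands the moduli space of Riemann surfaces. This paper determines how far the two agree.

The natural setting is that of the weighted arc families of Kaufmann, Livernet and Penner \cite{KLP}. These authors locate the cacti inside their arc operad, let them act on loop homology, and ask for an extension of the action to other families. They also propose to approach the topology of their spaces through Penner's Sphericity Conjecture, which later turned out to be false in general \cite{P}. In their language, a chord diagram is a family of arcs which all run from an input to an output and which cut the surface into discs, compare \cite{K2}.

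Cohen and Godin \cite{CG} proved that the chord diagrams of genus $g$ with $p$ inputs and $q$ outputs form a connected space. They conjectured that it is a classifying space for the mapping class group. For $g=0$ and $q=1$ this is the theorem that cacti model the framed little discs \cite{K1}. Godin observed that in general the space has too small a dimension, and the higher operations were therefore built on larger models \cite{Go,Ku,DPR,Bi}. As far as we know, the conjecture has not been established in any range growing with the surface. It has also remained unclear whether the larger models are forced to give the same operations, see \cite{Bi}.

We show that the dimension is the only obstruction. Put $N=2g-2+p+q$. Before dividing by the mapping class group, the space of chord diagrams is homotopy equivalent to a complex of dimension at most $N-1$. Our main result, Theorem \ref{sphericity}, says that it is $(N-2)$--connected. Thus a sphericity statement does hold for arc families, for every surface, once we keep the filling families from inputs to outputs and do not take the quotient. The conjecture of Cohen and Godin is then true in all degrees below $N-1$ (Theorem \ref{cg}). The unit of the loop product lets us increase $N$ at will, so chord diagrams determine the string operations in every degree (Theorem \ref{ops}).

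Let us describe the proof. All families of arcs from inputs to outputs, filling or not, form a contractible poset, and we must remove those with a complementary region that is not a disc. General position is of no use, because annular regions already occur in codimension two and their links are not simply connected. We measure a region by its area, the number of quadrilaterals needed to tile it. A bad region of area $a$ can be cut further in an $(a-2)$--connected space of ways, so large bad regions do no harm. The main step shows that small ones do no harm either: the bad regions can be made to absorb the surrounding discs, and each unit of area left unabsorbed costs one dimension. The two contributions always add up to $N$.

The absorption principle is modelled on the Degree Theorem of Hatcher and Vogtmann for graphs \cite{HV1}. We prove it by a different method, an induction which rests on the shellability of rank-selected posets \cite{Bj}. The estimate for a single region adapts Harer's theorem on arcs between two sets of points \cite{H1}, in the form given by Wahl \cite{W}, and it uses Hatcher's surgery flow \cite{Ha}.

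Section 1 states the Sphericity Theorem and treats a single region. Section 2 contains the absorption principle and completes the proof. Section 3 translates the result into the language of chord diagrams, and section 4 applies it to loop spaces. The Appendix collects the standard facts about connectivity that we use.

\section{Arc families in surfaces with two colours}

Although our interest is in closed surfaces with punctures, cutting along arcs produces surfaces with corners, and we allow these from the start. After stating the main theorem, we estimate the connectivity of the complex of arcs which simplify a given region.

\subsection{Filling families}

\begin{definition}
A \emph{marked surface} is a compact connected oriented surface $S$ with finitely many marked points, at least one on each boundary component, each coloured black or white. Marked points in the interior are \emph{punctures}. The others are \emph{corners}, and they divide $\partial S$ into \emph{edges}. We write $\chi(S)$ for the Euler characteristic of the complement of the punctures. A \emph{polygon} is a disc without punctures.

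An \emph{arc} is an isotopy class of paths between marked points which are embedded and disjoint from the boundary and the marked points except at their ends, and which are homotopic neither to a point nor to an edge. An arc or edge is \emph{mixed} if its ends have different colours, and \emph{pure} otherwise. A \emph{family} is a set of arcs, possibly empty, that can be drawn with disjoint interiors.

Cutting $S$ along a family produces its \emph{regions}. They are marked surfaces, whose edges we also call \emph{sides}. The regions are the vertices of a \emph{dual graph}, in which they are joined by the arcs of the family. Each cut adds two corners and raises the total Euler characteristic by one.
\end{definition}

\begin{definition}
A marked surface $S$ is \emph{alternating} if both colours occur, all edges are mixed, and its \emph{area}
\[
N(S)=\tfrac12\,\#\{\text{corners}\}-\chi(S)
\]
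is positive. A family of mixed arcs in $S$ \emph{fills} if all its regions are polygons. Let $\F(S)$ be the poset of filling families of mixed arcs, ordered by inclusion.
\end{definition}

A quadrilateral has area one. The regions of a family of mixed arcs in an alternating surface are alternating, and their areas add up to $N(S)$. A filling family with $r$ regions has $r-\chi(S)$ arcs, and $1\le r\le N(S)$. Hence the realization $|\F(S)|$ has dimension at most $N(S)-1$.

\begin{sphericity}\label{sphericity}
For every alternating surface $S$, the space $|\F(S)|$ is $(N(S)-2)$--connected. It is therefore homotopy equivalent to a wedge, possibly trivial, of spheres of dimension $N(S)-1$.
\end{sphericity}

\subsection{Essential arcs}
In this subsection $R$ is a marked surface which need not be alternating.

\begin{definition}
An arc \emph{cuts off a polygon} if it separates $R$ and one of its two regions is a polygon. It is \emph{inessential} if it cuts off a polygon whose remaining sides are all mixed edges, and \emph{essential} otherwise. Let $A(R)$ be the simplicial complex of non-empty families of essential arcs, and let $B(R)\subset A(R)$ be spanned by the mixed ones.
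\end{definition}

Let $\tau$ be a non-empty family of essential pure arcs. The sides which come from $\tau$ are pure, and the polygon cut off by an inessential arc contains no arc of $\tau$. So the essential arcs of $R$ which can be added to $\tau$ are exactly the essential arcs of its regions. Moreover, a polygonal region of $\tau$ has at least two pure sides, since otherwise it would be cut off by an inessential arc.

We recall the surgery argument. Fix an arc $a$ and an end $y$ of it. Let $c$ be an arc that crosses $a$, in minimal position. There are two paths $c',c''$ which follow $a$ from $y$ to its first crossing with $c$ and then follow one half of $c$. Both cross $a$ fewer times than $c$ does. Suppose a set of arcs contains $a$, and contains one of $c',c''$ for each of its members $c$ that crosses $a$. Then the complex of families in this set deformation retracts to the star of $a$, so it is contractible \cite{Ha}, \cite[section 2]{HV2}.

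\begin{lemma}\label{easy}
\begin{enumerate}
\item If both colours occur and some marked point lies on no mixed edge, then $B(R)$ is contractible.
\item If $R$ has no punctures and is not a polygon, then $A(R)$ is contractible.
\item If $R$ is a polygon with $n\geq3$ corners and at least two pure edges, then $A(R)$ is $(n-5)$--connected.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $y$ be such a point. Every embedded path from $y$ to a point of the other colour is an essential arc. Choose one as $a$. For a mixed arc $c$, one of $c',c''$ is again such a path, so surgery applies.

(2) Let $A_0(R)$ be spanned by the arcs which cut off no polygon, that is, which are not homotopic into $\partial R$. It is not empty. If $c'$ and $c''$ are both homotopic into $\partial R$, then so is $c$. Hence $A_0(R)$ is contractible by surgery. A simplex of $A(R)$ with no vertex in $A_0(R)$ has exactly one region $R'$ which is not a polygon. The part of its link lying in $A_0(R)$ is $A_0(R')$, which is contractible. Adding these simplices in order of dimension therefore does not change the homotopy type.

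(3) The complex of all diagonals is a PL sphere of dimension $n-4$, so we are done if all diagonals are essential. Otherwise there is a maximal run of consecutive mixed edges of length at least two. Its ends are joined by a diagonal, since there are at least two other edges. This diagonal is inessential, and it crosses no inessential diagonal. The inessential diagonals thus span a cone. Its complement in the sphere is contractible and deformation retracts to $A(R)$.
\end{proof}

If $R$ has $2l$ mixed edges and $u$ pure edges, put $f(R)=l+u-2\chi(R)$.

\begin{proposition}\label{essential}
Suppose that both colours occur in $R$, and that $R$ has at least two pure edges if it is a polygon. Then $B(R)$ is $(f(R)-2)$--connected.
\end{proposition}

\begin{proof}
We use induction on the largest size of a family in $R$, and write $f=f(R)$. By Lemma \ref{easy}(1) we may assume that there are no punctures and that every corner lies on a mixed edge. For a polygon with $n$ corners we then have $f=l+u-2\le n-3$. So $A(R)$ is $(f-2)$--connected in all cases, and it suffices to show that $B(R)\subset A(R)$ is $(f-1)$--connected.

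Call a region \emph{plain} if all its corners have the same colour. Given a simplex $\sigma$ of $A(R)$, cut $R$ along the pure arcs of $\sigma$. Let the \emph{core} of $\sigma$ be the set of those pure arcs which border a region that is not plain. The core is empty exactly when $\sigma$ lies in $B(R)$.

Let $\tau$ be a non-empty core, with $k$ arcs and with regions $R_i$. Let $L_\tau$ be the join of the complexes $A(R_i)$ for plain $R_i$ and $B(R_i)$ for the others. The simplices with core $\tau$ are $\tau$ and its joins with the simplices of $L_\tau$.

Order the cores first by the number of triangles in a triangulation of their plain regions, and then by $k$. Deleting an arc of $\tau$ from a simplex with core $\tau$ lowers the first number if the arc borders a plain region. Otherwise it keeps the first number and lowers $k$. Hence $A(R)$ is built from $B(R)$ by attaching the complexes $\tau*L_\tau$ along $\partial\tau*L_\tau$, in this order.

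Each cut adds two pure edges and raises $\chi$ by one, so $\sum_i f(R_i)=f$. By induction and Lemma \ref{easy}, the $i$th factor of $L_\tau$ is $(f(R_i)-2)$--connected, except that it is only $(f(R_i)-3)$--connected when $R_i$ is a plain polygon. If there are $j$ plain polygons, then $L_\tau$ is $(f-j-2)$--connected. The pair $(\tau*L_\tau,\partial\tau*L_\tau)$ is then $(f+k-j-2)$--connected.

A plain polygon has at least three sides. No two consecutive ones are edges of $R$, because every corner of $R$ lies on a mixed edge. So at least two of its sides come from $\tau$. An arc of $\tau$ has a plain region on at most one side. Thus $2j\le k$, which gives $k-j\ge1$, as required.
\end{proof}

\begin{corollary}\label{region}
If $R$ is alternating and not a polygon, then $B(R)$ is the complex of mixed arcs that cut off no polygon, and it is $(N(R)-2)$--connected.
\end{corollary}

\begin{proof}
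Here $u=0$ and $\chi(R)\le0$, so $f(R)=N(R)-\chi(R)\ge N(R)$.
\end{proof}

\section{Rooted families and the proof of sphericity}

Throughout this section $S$ is alternating, $N=N(S)$, and all arcs are mixed. We study families in which certain regions, the roots, may grow by absorbing neighbouring polygons. A polygon cannot be absorbed along two of its sides at once, so we need to know how often two given sides lie in the same polygon. That polygon can in turn be treated as a root. The two questions are therefore settled together by induction on the area.

\subsection{Tagged edges}

\begin{definition}
Let $I$ be a set of edges of $S$, which we call \emph{tags}. Let $\F_I(S)\subset\F(S)$ consist of the families for which the tags are sides of pairwise distinct regions.
\end{definition}

\begin{proposition}\label{separation}
For every edge $e\notin I$, the inclusion $|\F_{I\cup e}(S)|\subset|\F_I(S)|$ is $(N-\#I-1)$--connected.
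\end{proposition}

The proof is given in \ref{proofs}. Its local ingredient is the following.

\begin{lemma}\label{polygon}
Let $v$ be an alternating polygon with distinct sides $e,e'$. The complex of mixed diagonals that separate $e$ from $e'$ is $(N(v)-3)$--connected.
\end{lemma}

\begin{proof}
Removing the interiors of $e$ and $e'$ from $\partial v$ leaves two chains of corners $x_0,\dots,x_a$ and $y_0,\dots,y_b$. Here $e=x_0y_0$, $e'=x_ay_b$ and $a+b=2N(v)$. The diagonals in question are the $x_iy_j$ with $i+j\in\{2,4,\dots,2N(v)-2\}$. Two of them are disjoint exactly when their indices are comparable in the product order. Our complex is thus the order complex of a rank-selected subposet of a product of two chains. Such a subposet is shellable \cite{Bj}, and this one has dimension $N(v)-2$.
\end{proof}

\subsection{Roots}

\begin{definition}
Fix a set $I$ of tags. A \emph{rooted family} is a family $\sigma$ with a non-empty set of distinguished regions, its \emph{roots}, such that
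\begin{itemize}
\item all other regions are polygons, and
\item the tags lie in pairwise distinct regions, none of which is a root.
\end{itemize}
A subset of $\sigma$ is \emph{removable} if it forms a forest in the dual graph in which each tree contains at most one region that is a root or has a tag. Deleting a removable subset gives a rooted family $\sigma_0$, whose roots are the regions containing the old roots. We then write $\sigma_0\le\sigma$.

The \emph{type} of $\sigma$ consists of the subfamily $\partial\sigma$ of arcs bordering a root, together with the roots. The \emph{degree} $d(\sigma)$ is the total area of the regions which are not roots.
\end{definition}

If $\sigma_0\le\sigma$, then either the two have the same type or $d(\sigma_0)<d(\sigma)$. In the next two lemmas we assume Proposition \ref{separation} for all surfaces of area less than $N$.

\begin{lemma}\label{type}
Let $Q$ be the poset of rooted families of one type, of degree $d$. Let $\overline Q$ consist of the rooted families lying at or below an element of $Q$. Then $|\overline Q\setminus Q|\subset|\overline Q|$ is $(d-\#I-1)$--connected.
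\end{lemma}

\begin{proof}
Let $S_j$ be the regions of the common subfamily $\partial\sigma$ which are not roots, and let $I_j$ be the set of tags in $S_j$. Then
\[
Q=\prod_j\F_{I_j}(S_j),\qquad \sum_jN(S_j)=d<N,\qquad \sum_j\#I_j=\#I .
\]
If there is no $S_j$, the assertion is vacuous. Otherwise let $E_j$ be the set of sides of $S_j$ which come from $\partial\sigma$. It is non-empty because $S$ is connected. Put $E=\coprod_jE_j$.

For $\sigma\in Q$, the elements of $\overline Q\setminus Q$ below $\sigma$ correspond to the removable subsets $C\subset\sigma$ which meet $E$. The map $C\mapsto C\cap E$ is natural in $\sigma$. It is a homotopy equivalence onto the poset of non-empty removable $J\subset E$. Such a $J$ is removable exactly when the sides in $I\cup J$ lie in distinct regions of $\sigma$. Write $\Delta^J$ for the simplex with vertex set $J$. By \ref{gluing}, it suffices to show that the projection
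\[
L=\bigcup_{\emptyset\ne J\subset E}\Big(\prod_j|\F_{I_j\cup(J\cap E_j)}(S_j)|\Big)\times\Delta^J\longrightarrow|Q|
\]
is $(d-\#I-1)$--connected.

Suppose first that there is only one $S_j$, and drop it from the notation. Choose $e\in E$, and let $L'\subset L$ be the union of the terms with $e\in J$. It retracts linearly onto $|\F_{I\cup e}|\times\{e\}$. So $L'\to|\F_I|$ is $(d-\#I-1)$--connected by Proposition \ref{separation}. We obtain $L$ from $L'$ by attaching the products of pairs
\[
\big(|\F_{I\cup J}|,|\F_{I\cup J\cup e}|\big)\times\big(\Delta^J,\partial\Delta^J\big),\qquad \emptyset\neq J\subset E\setminus e,
\]
in order of increasing $\#J$. By Proposition \ref{separation} again, each has connectivity
\[
(d-\#I-\#J-1)+(\#J-1)=d-\#I-2 .
\]
So $L'\subset L$ is $(d-\#I-2)$--connected. The claim about $L\to|\F_I|$ follows from \ref{maps}.

In general, $L\to|Q|$ is the external fibrewise join of the maps just considered for the surfaces $S_j$. By \ref{maps} its connectivity is $\sum_j(N(S_j)-\#I_j)-1=d-\#I-1$.
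\end{proof}

Let $P$ be a downward closed set of rooted families which is a union of types. A \emph{system of complexes} on $P$ assigns to each $\sigma\in P$ a simplicial complex $K(\sigma)$, depending only on the type, such that $K(\sigma)\subset K(\sigma_0)$ whenever $\sigma_0\le\sigma$. Its homotopy colimit is
\[
\|K\|=\bigcup_{\sigma\in P}|P_{\le\sigma}|\times K(\sigma).
\]

\begin{lemma}[Absorption]\label{absorb}
If $K(\sigma)$ is $(n-d(\sigma)-1)$--connected for every $\sigma\in P$, then the projection $\|K\|\to|P|$ is $(n-\#I)$--connected.
\end{lemma}

\begin{proof}
Let $CK(\sigma)$ be the cone on $K(\sigma)$, with one apex for all $\sigma$. Then $\|CK\|$ deformation retracts to $|P|$. We pass from $\|K\|$ to $\|CK\|$ by replacing $K$ with $CK$ on one type at a time, in order of increasing degree. For a type $Q$ of degree $d$, this attaches the product of pairs
\[
\big(|\overline Q|,|\overline Q\setminus Q|\big)\times\big(CK(Q),K(Q)\big).
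\]
The first pair is $(d-\#I-1)$--connected by Lemma \ref{type}, and the second is $(n-d)$--connected. The product is therefore $(n-\#I)$--connected.
\end{proof}

\subsection{The two inductions}\label{proofs}

\begin{proof}[Proof of Proposition \ref{separation}]
We use induction on $N$, so Lemma \ref{absorb} is available for $S$. The complement of $U=\F_{I\cup e}(S)$ in $\F_I(S)$ is downward closed. It is the disjoint union over $e'\in I$ of the posets $P_{e'}$ of families in $\F_I(S)$ for which $e$ and $e'$ lie in the same polygon $v$. There are no order relations between different $P_{e'}$.

Declare $v$ to be the only root and $I\setminus e'$ to be the set of tags. Then $P_{e'}$, with its order, is a downward closed union of types of rooted families.

Let $K(\sigma)$ be the complex of diagonals of $v$ which separate $e$ from $e'$. This is a system of complexes on $P_{e'}$. A family $\tau\supset\sigma$ belongs to $U$ exactly when it contains such a diagonal. Sending $\tau$ to the set of these diagonals gives a map from $U_{>\sigma}$ to the poset of simplices of $K(\sigma)$. It is natural in $\sigma$, and it is a homotopy equivalence with inverse $\kappa\mapsto\sigma\cup\kappa$.

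By Lemma \ref{polygon}, $K(\sigma)$ is $(N-d(\sigma)-3)$--connected. Apply Lemma \ref{absorb} with $n=N-2$ and with $\#I-1$ tags. It shows that $\|K\|\to|P_{e'}|$ is $(N-\#I-1)$--connected, and \ref{gluing} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sphericity}]
Let $\Sys$ be the poset of all families of mixed arcs. It is contractible, since the empty family is a least element. For $\sigma\in\Sys$ put
\[
\beta(\sigma)=\sum_R\big(1-2\chi(R)\big),
\]
where $R$ runs over the regions which are not polygons. Each term is positive, so $\F(S)$ is the set where $\beta=0$. Deleting an arc which joins a polygon to a different region leaves $\beta$ unchanged. Deleting any other arc increases $\beta$.

Fix $b>0$, and put $U=\{\beta<b\}$ and $P=\{\beta=b\}$. Then $P$ is downward closed in $P\cup U$. For $\sigma\in P$, declare the regions which are not polygons to be the roots, and take no tags. By the preceding paragraph, inclusion in $P$ is the order of rooted families, and $P$ is a downward closed union of types.

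Let $K(\sigma)$ be the join of the complexes $B(R)$ over the roots $R$ of $\sigma$. Gluing polygons to the sides of $R$ does not affect whether an arc in $R$ cuts off a polygon. Hence $K$ is a system of complexes on $P$. A family $\tau\supset\sigma$ lies in $U$ exactly when it contains a vertex of $K(\sigma)$. As before, sending $\tau$ to the set of these vertices is a natural homotopy equivalence from $U_{>\sigma}$ to $K(\sigma)$.

By Corollary \ref{region}, $K(\sigma)$ is $(N-d(\sigma)-2)$--connected. Lemma \ref{absorb} with $n=N-1$, together with \ref{gluing}, shows that $|U|\subset|P\cup U|$ is $(N-1)$--connected.

This holds for every $b$, and $\beta$ is bounded by $\beta(\emptyset)$. So $|\F(S)|\subset|\Sys|$ is $(N-1)$--connected, and $|\F(S)|$ is $(N-2)$--connected.
\end{proof}

\begin{remark}\label{cacti}
Let $S$ be a sphere with only one white puncture. The union of any family is then connected, so every region which is not a polygon contains a puncture. By Lemma \ref{easy}(1), all the complexes $K(\sigma)$ in the last proof are contractible. Hence $\F(S)$ is contractible in this case.
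\end{remark}

\section{The space of chord diagrams}

We now return to bordered surfaces with windows, as in \cite{KLP}. We identify the space of chord diagrams with a space of filling families and read off its connectivity.

\subsection{Chord diagrams as arc families}

\begin{definition}
Let $F$ be a connected oriented surface of genus $g$ with $p\ge1$ incoming and $q\ge1$ outgoing boundary components, each carrying a window. Put $n=p+q$ and $N=2g-2+n$, and assume $N\geq1$. Let $\Gamma(F)$ be the mapping class group relative to the boundary.

Let $\widetilde\C(F)$ be the space of projectively weighted arc families in $F$ whose arcs all join an incoming to an outgoing window and cut $F$ into discs. Put $\C(F)=\widetilde\C(F)/\Gamma(F)$.
\end{definition}

A mapping class which preserves such a family fixes each arc, because the windows order the arcs linearly. It is therefore trivial. Thus $\Gamma(F)$ acts freely on the cells, and the classifying map
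\[
\theta\colon\C(F)\longrightarrow B\Gamma(F)
\]
has homotopy fibre $\widetilde\C(F)$.

Let $S$ be the closed surface obtained by collapsing the incoming boundary components to black punctures and the outgoing ones to white punctures. It is alternating, of area $N$.

\begin{lemma}\label{models}
The space $\widetilde\C(F)$ is homotopy equivalent to $|\F(S)|$. The space $\C(F)$ is homotopy equivalent over $B\Gamma(F)$ to the space $\mathcal{CF}^\mu_{p,q}(g)$ of marked metric chord diagrams of \cite{CG}.
\end{lemma}

\begin{proof}
A weighted family in $F$ gives one in $S$, after merging parallel arcs. Thicken the arcs in $S$ to bands, so that the ends of the bands at each puncture form a circle. To recover the family in $F$, up to Dehn twists about the boundary, one chooses the point of each circle at which the window is opened. Hence $\widetilde\C(F)$ is an $\R^n$--bundle over the space of projectively weighted filling families in $S$. That space is the complement of a subcomplex in the complex of mixed arcs, and it deformation retracts to $|\F(S)|$.

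The markings in \cite{CG} are the same $n$ choices of a point on a circle, so it remains to compare the unmarked spaces. A chord diagram consists of disjoint incoming circles and a forest of ghost edges. Its dual in $S$ is a family $\rho$ of mixed and white--white arcs with two properties: the mixed arcs alone fill, and no region has two black corners. Let $\pi(\rho)\in\F(S)$ be the mixed part.

Fix $\sigma\in\F(S)$. We contract the poset of all $\rho$ with $\pi(\rho)\supset\sigma$ by three order preserving maps, each comparable with the identity. First delete the mixed arcs not in $\sigma$. This only merges regions which share their black corner. Next add, in every polygon of $\sigma$, the white--white diagonals that cut off a single black corner. These cross no white--white diagonal. Finally delete all other white--white arcs. The result does not depend on $\rho$. So the equivariant map $\pi$ is a homotopy equivalence by Quillen's fibre lemma \cite{Q}.
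\end{proof}

\subsection{The conjecture of Cohen and Godin}

\begin{theorem}\label{cg}
The homotopy fibre of $\theta\colon\mathcal{CF}^\mu_{p,q}(g)\simeq\C(F)\to B\Gamma(F)$ is a wedge of spheres of dimension $2g+n-3$. In particular, for any $\Gamma(F)$--module $V$, the map
\[
\theta_*\colon H_k(\C(F);V)\longrightarrow H_k(\Gamma(F);V)
\]
is bijective for $k<2g+n-3$ and surjective for $k=2g+n-3$. If $g\ge1$, then $\theta$ is not $(2g+n-2)$--connected. If $g=0$ and $p$ or $q$ equals one, then $\theta$ is a homotopy equivalence.
\end{theorem}

\begin{proof}
The first two assertions follow from Theorem \ref{sphericity} and Lemma \ref{models}, and the last from Remark \ref{cacti}. The third is the dimension count of Godin recalled in \cite{Go}. If $\theta$ were $(2g+n-2)$--connected, then $|\F(S)|$ would be contractible. The pure mapping class group of $S$ acts on this complex with finite stabilizers. For $g\ge1$ its virtual cohomological dimension is $4g-4+n$ \cite{H2}, which exceeds $2g+n-3$.
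\end{proof}

\begin{remark}
For $N\ge3$, the fundamental group of the space of chord diagrams is the mapping class group. For $p=q=1$, the points of $\C(F)$ are the interval exchange maps whose bands span a surface of genus $g$. These maps thus form a $(2g-1)$--connected approximation to the moduli space of surfaces of genus $g$ with two parametrized boundary components.
\end{remark}

\section{The action on the loop space}

Let $M$ be a closed oriented manifold of dimension $m$. Homology has coefficients in a field, and we suppress signs which depend only on degrees and on orientation conventions. We first recall the operations defined by chord diagrams, and then extend them to the homology of $\Gamma(F)$.

\subsection{Chord diagram operations}\label{chord}
These operations are due to Cohen and Godin \cite{CG} for a single diagram and to Chataur \cite{Ch} in families.

Let $\sigma$ be a cell of $\widetilde\C(F)$, and let $\overline\sigma$ be its closure in $\widetilde\C(F)$. Let $V_\sigma$ be the set of \emph{gaps}, the intervals into which the arcs cut the incoming boundary. Let $\Delta_\sigma\subset M^{V_\sigma}$ be the submanifold on which the coordinates agree for gaps in the same region. Its codimension is $mN$.

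The weights parametrize each boundary component by a circle, in which each gap becomes a point. Evaluating loops at these points gives a map
\[
\overline\sigma\times LM^p\longrightarrow M^{V_\sigma}.
\]
If $\sigma\subset\tau$, then $M^{V_\sigma}$ is a diagonal in $M^{V_\tau}$, and it meets $\Delta_\tau$ transversally in $\Delta_\sigma$. Take homotopy colimits over $\sigma$ and divide by $\Gamma(F)$. We obtain a pair $Y\supset D$ from the pairs $M^{V_\sigma}\supset\Delta_\sigma$, and a map
\[
\mathrm{ev}\colon X\simeq\C(F)\times LM^p\longrightarrow Y .
\]

The normal bundles of the $\Delta_\sigma$ are coherently oriented by an orientation of $H^1(F,\partial_{\rm in}F;\R)$, which $\Gamma(F)$ preserves. The pairs $(M^{V_\sigma},M^{V_\sigma}\setminus\Delta_\sigma)$ have no cohomology below degree $mN$. So their Thom classes come from a unique class $t\in H^{mN}(Y,Y\setminus D)$.

On $Z=\mathrm{ev}^{-1}(D)$, the incoming loops extend to a map $F\to M$ which is constant on each region and along the leaves of each band. Restriction to the outgoing boundary gives $\mathrm{out}\colon Z\to LM^q$. This extends to a neighbourhood of $Z$, uniquely up to homotopy near $Z$, since $LM$ is an absolute neighbourhood retract. For $c\in H_*(\C(F))$ and $x\in H_*(LM)^{\otimes p}$, the \emph{chord diagram operation} is
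\[
\mu_F(c)(x)=\mathrm{out}_*\big(\mathrm{ev}^*t\cap(c\times x)\big)\in H_*(LM)^{\otimes q}.
\]
For a pair of pants with two inputs and the class of a point, this is the loop product. Its unit is the class $[M]$ of the constant loops.

Let $F^+$ be obtained by gluing such a pair of pants to the first output of $F$, so that there is one new input. This gives a homomorphism $\iota\colon\Gamma(F)\to\Gamma(F^+)$. Add to each family one arc from the new input to the beginning of the outgoing window, with weight equal to the total weight of the family. This gives a map $\iota\colon\C(F)\to\C(F^+)$, compatible with $\theta$.

\begin{lemma}\label{unit}
We have $\mu_{F^+}(\iota_*c)(x\otimes[M])=\mu_F(c)(x)$.
\end{lemma}

\begin{proof}
The new input has one gap. It lies in the region which contains the base point of the first output. So there is one new condition, namely that the new loop starts at the base point of the first outgoing loop. By uniqueness, the new Thom class is the product of $t$ with the Thom class of this condition. On constant loops the condition is transverse and has exactly one solution. The outgoing loop changes only by the insertion of a constant loop.
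\end{proof}

\subsection{Extension to moduli space}

\begin{theorem}\label{ops}
There is exactly one collection of linear maps
\[
\Phi_F\colon H_*(\Gamma(F))\otimes H_*(LM)^{\otimes p}\longrightarrow H_*(LM)^{\otimes q},
\]
one for each $F$, such that
\begin{enumerate}
\item $\Phi_F(\theta_*c)=\mu_F(c)$ for all $c\in H_*(\C(F))$, and
\item $\Phi_{F^+}(\iota_*z)(x\otimes[M])=\Phi_F(z)(x)$ for all $z\in H_*(\Gamma(F))$.
\end{enumerate}
These maps are invariant under orientation preserving homotopy equivalences of $M$.
\end{theorem}

\begin{proof}
Let $z\in H_k(\Gamma(F))$. Let $F^{(r)}$ be the result of adding $r$ inputs as above, where $N+r-1>k$. By Theorem \ref{cg} there is a unique $c\in H_k(\C(F^{(r)}))$ with $\theta_*c=\iota^r_*z$. Conditions (1) and (2) force
\[
\Phi_F(z)(x)=\mu_{F^{(r)}}(c)\big(x\otimes[M]^{\otimes r}\big).
\]
By Lemma \ref{unit} the right side does not depend on $r$. Taken as a definition, it satisfies (2), and it satisfies (1) by the same lemma.

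It remains to show that $\mu_F$ is homotopy invariant. We use the description of umkehr maps by twisted coefficients from \cite{CK}, see also \cite{CKS,FT}. Let $\Lo_\sigma$ be the local system of chain complexes on $M^{V_\sigma}$ given by the chains on the homotopy fibres of $\Delta_\sigma\to M^{V_\sigma}$.

For $\sigma\subset\tau$, the square formed by $\Delta_\sigma$, $\Delta_\tau$, $M^{V_\sigma}$ and $M^{V_\tau}$ is homotopy cartesian. Indeed, it arises by mapping into $M$ the square of sets of gaps and regions. That square is a homotopy pushout, because in each polygon of $\sigma$ the incidence graph between its gaps and the regions of $\tau$ is a tree. So the $\Lo_\sigma$ form a local system $\Lo$ on $Y$. The pullback $\mathrm{ev}^*\Lo$ consists of the chains on the fibres of the restriction $\Map(F,M)\to LM^p$.

The fibration replacing $D\to Y$ has a tautological section near $D$. With it, $t$ defines a class $u\in H^{mN}(Y;\Lo)$. The operation $\mu_F$ is the cap product with $\mathrm{ev}^*u$, followed by restriction to the outgoing boundary.

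Poincar\'e duality gives
\[
H^j(M^{V_\sigma};\Lo_\sigma)\cong H_{m\,\#V_\sigma-j}(\Delta_\sigma).
\]
This vanishes for $j<mN$. Hence $u$ is determined by its restrictions to the spaces $M^{V_\sigma}$, and these are the fundamental classes $[\Delta_\sigma]$. An orientation preserving homotopy equivalence induces equivalences of $X$, $Y$ and $\Lo$ and preserves the fundamental classes. It therefore preserves $u$, and with it $\mu_F$.
\end{proof}

\begin{corollary}\label{unique}
A homological conformal field theory on $H_*(LM)$ which restricts to the chord diagram operations on the homology of the spaces $\C(F)$ agrees with $\Phi_F$ on every $F$. In particular, any two such theories agree on every $F$, and their operations there are oriented homotopy invariants.
\end{corollary}

\begin{proof}
The theory satisfies (1) by hypothesis. It assigns the loop product to the pair of pants, so its gluing law implies (2).
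\end{proof}

\begin{remark}
By Theorem \ref{cg}, an operation of degree $k\le N-1$ is the chord diagram operation of a cycle in $\C(F)$ itself. For larger $k$, it suffices to add $k-N+1$ inputs and to evaluate them on the unit.

Godin conjectured that her operations are homotopy invariant \cite{Go}. Bianchi constructed homotopy invariant operations and expects them to agree with the earlier ones \cite{Bi}. For the surfaces considered here, Corollary \ref{unique} reduces both questions to evaluating the constructions on families of chord diagrams, where all intersections are transverse. We have not carried out that evaluation for the individual constructions, nor have we reproved the gluing law for $\Phi$.
\end{remark}

\appendix
\section{Connectivity of maps and posets}

We record the standard facts used above. A map is $n$--connected if its homotopy fibres are $(n-1)$--connected. A space is $(-1)$--connected if it is non-empty, and lower connectivities impose no condition.

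\subsection{Maps and pairs}\label{maps}
A CW pair is $n$--connected exactly when it is equivalent, relative to the subspace, to one whose relative cells have dimension greater than $n$. Hence $n$--connected inclusions are closed under cobase change, composition and increasing unions. Moreover, the product
\[
(X,A)\times(Y,B)=(X\times Y,\;A\times Y\cup X\times B)
\]
of an $a$--connected and a $b$--connected pair is $(a+b+1)$--connected.

Applied to mapping cylinders, this shows that the external fibrewise join of an $a$--connected and a $b$--connected map is $(a+b+1)$--connected. In particular, the join of an $(a-2)$--connected and a $(b-2)$--connected space is $(a+b-2)$--connected. Finally, if $\varphi$ is $(n-1)$--connected and $\psi\circ\varphi$ is $n$--connected, then $\psi$ is $n$--connected.

\subsection{Decomposing a poset}\label{gluing}
Let a poset $T$ be the disjoint union of a downward closed subset $P$ and its complement $U$. A simplex of $|T|$ is the join of a simplex of $|P|$ and a simplex of $|U|$, either of which may be empty. So $|T|$ is the double mapping cylinder of $|P|\leftarrow W\to|U|$, where
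\[
W=\bigcup_{x\in P}|P_{\le x}|\times|U_{>x}|=\bigcup_{y\in U}|P_{<y}|\times|U_{\ge y}| .
\]
If $W\to|P|$ is $n$--connected, then so is $|U|\subset|T|$. If $W\to|U|$ is $n$--connected, then so is $|P|\subset|T|$. The two unions are the homotopy colimits of the functors $x\mapsto|U_{>x}|$ and $y\mapsto|P_{<y}|$. Either functor may therefore be replaced by a naturally homotopy equivalent one.

\end{document}
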